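# An Operator Algebra with Haldane–Wu State Counting

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct creation and annihilation operators for fractional and mutual exclusion statistics. Their Fock space has positive norm and the Haldane–Wu number of states, and every linear combination of them obeys the exclusion principle. For one species, Wu's free energy follows for any spectrum, up to the contribution of a single level. We also show that neither invertible exchange rules nor unitary covariance can be retained.

&nbsp;

In Haldane's exclusion statistics$^{[1]}$ each added particle uses up a fixed, possibly fractional, number of one-particle states. If species $i$ has $G_i$ such states and $N_i$ particles, the number of many-body states is

$$W=\prod_i\binom{d_i+N_i-1}{N_i},\qquad d_i=G_i-\sum_j g_{ij}(N_j-\delta_{ij}).\tag{1}$$

For an ideal gas with $g_{ij}=g\,\delta_{ij}$, Wu$^{[2]}$ derived from this the distribution

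$$\bar n=\frac1{w+g},\qquad w^g(1+w)^{1-g}=\frac1x,\qquad x=e^{-\beta(\epsilon-\mu)}.\tag{2}$$

Karabali and Nair$^{[3]}$ looked for creation and annihilation operators behind these formulae. For $g=1/m$ they required the exclusion principle to hold in every one-particle basis,

$$\Big(\sum_k\alpha_k a_k\Big)^{m+1}=0\qquad\text{for all }\alpha_k,\tag{3}$$

and they solved this with $a_ka_l=R\,a_la_k$ for $k<l$, where $R=e^{2\pi i/(m+1)}$. The resulting space is a product of $(m+1)$-state oscillators, which for $m>1$ gives neither (1) nor (2). Because (2) implies negative single-level weights$^{[4]}$, they did not expect a standard microscopic derivation of it. They left open the algebra for mutual statistics and the possibility of an operator-valued $R$.

Later work has supplied either the operators or the counting. Meljanac, Mileković and Stojić$^{[5]}$ found projected algebras which give (1) for integer $g$. They found none for fractional $g$, and it has been suggested that none exists. The fractional-dimensional spaces of ref. [6] have a different counting. Fock parafermions, recent anyon algebras$^{[7]}$ and $R$-paraparticles$^{[8]}$ again have partition functions that factorize over the levels. On the other side, ref. [9] gives occupation rules with positive weights that reproduce (1), but no operators. The statistical mechanics on a discrete spectrum has been worked out for integer $g$ in ref. [10].

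In this paper we obtain the following results.

(i) For every real $0<g\le1$ there is an algebra with a unique, positive Fock representation which has the counting (1) and satisfies (3) with $m=\lceil1/g\rceil$. The family includes the Bose algebra at $g=0$ and the Fermi algebra at $g=1$.

(ii) Its free Hamiltonian gives Wu's thermodynamics for any spectrum, in any spatial dimension, with an explicit finite-size bound.

(iii) For $0<g<1$ and bounded occupancy, this is impossible with an invertible $R$, and also with a $U(G)$-covariant Fock space. The distributions allowed by covariance are exactly the finite sums of Fermi distributions.

(iv) Result (i) extends to every real matrix with $g_{ii}>0$ and $g_{ij}\ge0$. Part of it extends to negative mutual statistics.

Eq. (1) counts states only when the $d_i$ are integers. By "the counting (1)" we mean that the dimension is given by (1) with each $d_i$ replaced by an integer differing from it by less than one. It is therefore exact whenever the $d_i$ are integers. A factor with $N_i=0$ is $1$, and one with $N_i>0$, $d_i\le0$ is $0$.

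We begin with one species, $0\le g\le1$, and levels $k=1,\dots,G$. Let

$$\eta_0=0,\qquad \eta_j=\lfloor gj\rfloor-\lfloor g(j-1)\rfloor\in\{0,1\},\quad j\ge1.\tag{4}$$

As an orthonormal basis of the $N$-particle space $\mathcal F_N$ we take the lists

$$|k_1,\dots,k_N\rangle,\qquad 1\le k_j\le G,\qquad k_{j+1}\ge k_j+\eta_j.\tag{5}$$

This is the rule of Murthy and Shankar$^{[9]}$, which comes from the integer parts of the Calogero–Sutherland pseudomomenta. In terms of $I_j=k_j-\lfloor g(j-1)\rfloor$ it reads $1\le I_1\le\dots\le I_N\le D$, so that

$$\dim\mathcal F_N=\binom{D+N-1}{N},\qquad D=G-\lfloor g(N-1)\rfloor.\tag{6}$$

The number operator $n_k$ counts the entries equal to $k$, and $N=\sum_kn_k$.

The problem is to find operators on these states which obey (3). Appending a level to the list will not do, since (3) requires cancellations between different orders of creation. We use a chain of Bose and Fermi systems which are filled one after another. Define $\sigma_0=0$ and, for $j\ge1$,

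$$\sigma_j=\begin{cases}-1&\text{if }\eta_j=1,\\ +1&\text{if }\eta_{j-1}=\eta_j=\eta_{j+1}=0,\\ \ \ \,0&\text{otherwise.}\end{cases}\tag{7}$$

Cut the sequence of positions $1,2,3,\dots$ between $j$ and $j+1$ whenever $\sigma_j=0$, and call the pieces groups. The values $+1$ and $-1$ are never adjacent, so $\sigma$ is constant on the links inside a group. A group is of Fermi type if this constant is $-1$, and of Bose type otherwise. Eq. (5) then says that the levels within a Fermi group are distinct, and that no particle lies above a particle of a later group. (Ordered Fock spaces appear in refs. [5,11]. The Fermi groups correspond to the columns of the quasi-ribbon tableaux of ref. [12].)

Give each group $r$ its own ordinary Bose or Fermi Fock space over the $G$ levels, with operators $b_{rk},b^\dagger_{rk}$. Operators of different groups commute. We identify (5) with the normalized occupation-number state of the tensor product in which $k_j$ is placed in the group containing $j$. On $\mathcal F_N$, let $r$ be the group containing position $N+1$, and set

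$$a_k^\dagger=b^\dagger_{rk}\,\Theta_k.\tag{8}$$

Here $\Theta_k$ projects on the states in which no particle of a group before $r$ lies above $k$. Clearly $a_k^\dagger$ maps $\mathcal F_N$ into $\mathcal F_{N+1}$. Its adjoint on $\mathcal F_{N+1}$ is $b_{rk}$, because removing $k$ from the last group leaves an allowed state with $\Theta_k=1$.

The number $u(N)$ of particles already in group $r$ is the length of the run of nonzero entries at the end of $\sigma_1,\dots,\sigma_N$. These particles are the highest in the list. Hence, with $\theta(t)=1$ for $t\ge0$ and $0$ otherwise,

$$\Theta_k=\theta\Big(u(N)-\sum_{l>k}n_l\Big).\tag{9}$$

The operators (8) satisfy

$$[n_k,a_l^\dagger]=\delta_{kl}\,a_l^\dagger,\tag{10a}$$

$$a_ka_l^\dagger-\sigma_N\,a_l^\dagger a_k=\delta_{kl}\,\Theta_k,\tag{10b}$$

$$a_k^\dagger a_l^\dagger=a_l^\dagger a_k^\dagger\,\sigma_{N+1},\qquad k<l,\tag{10c}$$

and $(a_k^\dagger)^2=0$ on the sectors with $\sigma_{N+1}=-1$.

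Eq. (10a) is evident. For (10b), suppose first that $\sigma_N=\pm1$. Positions $N$ and $N+1$ then lie in the same group $r$. The projector $\Theta_l$ involves only earlier groups and commutes with $b_{rk}$, so the left side is $(b_{rk}b^\dagger_{rl}\mp b^\dagger_{rl}b_{rk})\Theta_l=\delta_{kl}\Theta_l$. If $\sigma_N=0$, group $r$ is empty and $b_{rk}b^\dagger_{rl}$ acts as $\delta_{kl}$.

For (10c), if $\sigma_{N+1}=\pm1$ both particles enter the same group. Then $a_k^\dagger a_l^\dagger=b^\dagger_{rk}b^\dagger_{rl}\Theta_k\Theta_l$ for all $k,l$, which has the stated symmetry. If $\sigma_{N+1}=0$, the particle $l$ completes its group, after which $\Theta_k=0$ for $k<l$. Thus the exchange coefficient of ref. [3] has become an operator with eigenvalues $0,\pm1$.

Creating the particles of (5) in increasing order gives a nonzero multiple of that state, so the vacuum is cyclic. Conversely, (9), (10a,b) and $a_k|0\rangle=n_k|0\rangle=0$ allow every annihilation operator to be moved to the right. They therefore fix all scalar products, and the Fock representation is unique.

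We can now verify (3). Let $g>0$, $m=\lceil1/g\rceil$ and $a^\dagger(\alpha)=\sum_k\alpha_ka_k^\dagger$. By (10c), $a^\dagger(\alpha)^2$ vanishes on $\mathcal F_{j-1}$ whenever $\eta_j=1$. For every $N\ge0$,

$$\eta_{N+1}+\dots+\eta_{N+m}=\lfloor g(N+m)\rfloor-\lfloor gN\rfloor\ge\lfloor gm\rfloor\ge1 .$$

So when $a^\dagger(\alpha)^{m+1}$ acts on $\mathcal F_N$, some two consecutive factors give zero. The adjoint statement is (3).

The exponent cannot be lowered. Since $\eta_1=\dots=\eta_{m-1}=0$, the state with $m$ particles in level $k$ is allowed, and its coefficient in $a^\dagger(\alpha)^m|0\rangle$ is a nonzero multiple of $\alpha_k^m$. This proves (i).

For $g=0$ or $g=1$ there is only one group, $\Theta_k=1$, and (10) is the Bose or Fermi algebra. For semions, $g=1/2$, the groups are $\{1\},\{2,3\},\{4,5\},\dots$, and

$$\{a_k,a_l^\dagger\}=\delta_{kl}\,\theta\Big(1-\sum_{l'>k}n_{l'}\Big)\ \ (N\text{ even}),\qquad a_ka_l^\dagger=\delta_{kl}\,\theta\Big(-\sum_{l'>k}n_{l'}\Big)\ \ (N\text{ odd}).\tag{11}$$

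We turn to the thermodynamics of $H=\sum_k\epsilon_kn_k$ for $0<g\le1$. Let $x_k=e^{-\beta(\epsilon_k-\mu)}$ and $Z=\mathrm{Tr}\prod_kx_k^{n_k}$. Wu's pressure per level is $p(x)=\log(1+1/w)$. By (2) it satisfies

$$e^{-p}+x\,e^{-gp}=1,\qquad x\frac{dp}{dx}=\bar n.\tag{12}$$

Write $p_k=p(x_k)$ and $p_{G+1}=0$.

Consider walks on the real line which start at $y=1$ and stop on first reaching $y\ge G+1$. Each step is either an empty step of length $1$ or a particle step of length $g$. A particle step starting at $y$ puts a particle in level $\lfloor y\rfloor$. The $j$-th particle step starts at $y=I_j+g(j-1)$, where $I_j-1$ is the number of preceding empty steps, and then $\lfloor y\rfloor=k_j$. The walks are therefore in one-to-one correspondence with the states (5).

When $\lfloor y\rfloor=k$, give the two steps the probabilities $e^{-p_k}$ and $x_ke^{-gp_k}$, which add to one by (12). Let $L_k$ be the total length of the steps starting in $[k,k+1)$. A walk then has probability $\prod_jx_{k_j}\exp(-\sum_kL_kp_k)$, so that

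$$Z=\mathbb E\Big[\exp\sum_kL_kp_k\Big].\tag{13}$$

No step is longer than $1$. The first point of the walk with $y\ge k+1$ is thus $k+1+\xi_k$ with $0\le\xi_k<1$, and $L_1+\dots+L_k=k+\xi_k$. Summation by parts gives

$$\sum_kL_kp_k=\sum_kp_k+\sum_k\xi_k\,(p_k-p_{k+1}).\tag{14}$$

For any spectrum it follows that

$$\Big|\log Z-\sum_kp_k\Big|\le\sum_k|p_k-p_{k+1}|.\tag{15}$$

Now label the levels in order of increasing energy, breaking ties in any way. This can be done in any spatial dimension. The $p_k$ are then nonincreasing, and (14) gives

$$\sum_kp(x_k)\ \le\ \log Z\ \le\ \sum_kp(x_k)+p(x_1).\tag{16}$$

The error is at most the contribution of the lowest level, uniformly in $G$ and hence also for $G\to\infty$.

To obtain the distribution, take an interval $J$ of consecutive levels and replace $x_k$ by $e^tx_k$ for $k\in J$, with $|t|\le1$. Put $\psi(t)=\log Z$ and $\psi_0(t)=\sum_kp_k$. The sequence $p_k$ now has at most three monotone pieces and lies between $0$ and $p(ex_1)$. By (15), $|\psi-\psi_0|\le C$, with $C$ depending only on $g$ and $x_1$. Also $0\le\psi_0''\le C'|J|$, because $x\,d\bar n/dx=\bar n(1-g\bar n)(1+(1-g)\bar n)$ is bounded.

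Since $\psi$ is convex, $\psi'(0)$ lies between its difference quotients at $\pm t$. Hence $|\psi'(0)-\psi_0'(0)|\le2C/t+C'|J|t/2$ for $0<t\le1$. Taking $t=|J|^{-1/2}$,

$$\frac1{|J|}\sum_{k\in J}\langle n_k\rangle=\frac1{|J|}\sum_{k\in J}\frac1{w(x_k)+g}+O(|J|^{-1/2}).\tag{17}$$

This proves (ii). The negative weights of ref. [4] do not arise because $Z$ does not factorize exactly.

The algebra (10) has two unusual features: its exchange coefficient can vanish, and it refers to an ordered basis. We now show that neither invertible exchange rules nor full covariance is available when $0<g<1$.

First suppose that for each $G$ we have a Fock space with a cyclic vacuum and number operators obeying (10a). Suppose that $(a_k^\dagger)^{m+1}=0$ for some fixed $m$, and that

$$a_k^\dagger a_l^\dagger=R_{kl}\,a_l^\dagger a_k^\dagger\qquad\text{for all }k\ne l,\tag{18}$$

where the $R_{kl}$ are arbitrary functions of the number operators. This includes the ansatz of ref. [3].

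If a product of $N$ creation operators does not annihilate the vacuum, then by (18) neither does any reordering of it. It therefore contains at least $N/m$ distinct levels. Moving any $h$ distinct ones to the left and deleting them gives nonzero, mutually orthogonal states. Hence

$$\mathcal F_N\ne0\quad\Longrightarrow\quad\dim\mathcal F_{N-h}\ge\binom{\lceil N/m\rceil}{h}.$$

As $G\to\infty$, the entropy per level given by (1) at density $1/g-\varepsilon$ is $g\,\varepsilon\log(1/\varepsilon)+O(\varepsilon)$. Suppose our space had this entropy for all small $\varepsilon$. It would then contain states at density $1/g-\varepsilon^2$. The inequality would force an entropy of at least $\varepsilon\log(1/\varepsilon)+O(\varepsilon)$ at density $1/g-\varepsilon$, which is a contradiction since $g<1$.

Next consider covariance. Suppose that for each $G$ the many-body space carries a finite-dimensional unitary representation of $U(G)$ whose diagonal generators are the $n_k$. Suppose also that $0\le n_k\le m$, with $m$ fixed. Then

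$$Z_G=\sum_\lambda M_\lambda\,s_\lambda(x_1,\dots,x_G),\qquad M_\lambda\ge0,\tag{19}$$

where $s_\lambda$ is a Schur polynomial and $\lambda$ has columns of lengths $G\ge\ell_1\ge\dots\ge\ell_m\ge0$. Call the gas ideal, with pressure $\tilde p$, if

$$\frac1G\log Z_G\ \to\ \sum_at_a\,\tilde p(v_a)\tag{20}$$

whenever the $x_k$ take finitely many values $v_a>0$ with limiting frequencies $t_a>0$. Our Fock space has this property by (15). We claim that for a covariant ideal gas $e^{\tilde p}$ is a polynomial of degree at most $m$ with only real, nonpositive roots. In other words,

$$x\frac{d\tilde p}{dx}=\sum_{c=1}^m\frac{z_cx}{1+z_cx},\qquad 0\le z_c\le\infty.\tag{21}$$

Medina Sánchez and Dakić$^{[13]}$ obtained real roots under the assumption that the space is an exact tensor product over the levels. That assumption already fails for (5). Here only the thermodynamic condition (20) is needed.

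Let $E_\lambda=\prod_ce_{\ell_c}$, where $e_\ell$ is the elementary symmetric polynomial. It equals $s_\lambda$ plus a nonnegative combination of those $s_\kappa$ for which $\kappa$ is dominated by $\lambda$ (see ref. [14]). Sra's theorem$^{[15]}$ states that $s_\kappa(x)/s_\kappa(\mathbf 1)\le s_\lambda(x)/s_\lambda(\mathbf 1)$ for such $\kappa$ and all $x_k\ge0$, where $\mathbf 1=(1,\dots,1)$. Therefore

$$\frac{s_\lambda(\mathbf 1)}{E_\lambda(\mathbf 1)}\,E_\lambda(x)\le s_\lambda(x)\le E_\lambda(x).\tag{22}$$

In terms of $h_c=\ell_c+m-c$, the dimension formula reads

$$s_\lambda(\mathbf 1)=\prod_{c<c'}(h_c-h_{c'})\prod_{c=1}^m\frac{(G+c-1)!}{h_c!\,(G+m-1-h_c)!}\ \ge\ (G+m)^{-m^2}\prod_c\binom G{\ell_c}.\tag{23}$$

The last product is $E_\lambda(\mathbf 1)$, so $\log s_\lambda(x)=\log E_\lambda(x)+O(\log G)$.

If $v_a$ occurs $G_a$ times, $e_\ell$ is the sum of $\prod_a\binom{G_a}{j_a}v_a^{j_a}$ over $\sum_aj_a=\ell$. For $\ell/G\to\nu\in(0,1)$, Stirling's formula gives

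$$\frac1G\log e_\ell\ \to\ \phi(t,\nu)=\min_{z>0}\Big[\sum_at_a\log(1+zv_a)-\nu\log z\Big].\tag{24}$$

The minimum is unique and nondegenerate, so $\phi$ is smooth in $t$, with $\partial\phi/\partial t_a=\log(1+zv_a)$. At the endpoints the limits are $\phi(t,0)=0$ and $\phi(t,1)=\sum_at_a\log v_a$.

Fix the values $v_a$ and positive frequencies $t^0$. For each $G$, choose the diagram giving the largest of the at most $(G+1)^m$ terms of (19) at $t^0$. Pass to a subsequence along which $\ell_c/G\to\nu_c$. By (20), $G^{-1}\log M_\lambda$ then tends to a limit $\tau$. Keeping only this term of (19) at other frequencies $t$, we find

$$\sum_at_a\,\tilde p(v_a)\ \ge\ \tau+\sum_c\phi(t,\nu_c),\tag{25}$$

with equality at $t=t^0$. The derivatives of the two sides along $\sum_at_a=1$ must agree there. Thus $e^{\tilde p(v_a)}$ is a constant, independent of $a$, times a product of $m$ factors, each of the form $1+z_cv_a$, $1$ or $v_a$.

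So $e^{\tilde p}$ agrees on any finite set with a polynomial of the stated kind. Keep $m+1$ points fixed, which determines the polynomial, and let one further point be arbitrary. This proves the claim.

Every distribution (21) does occur. For $0<z_c<\infty$, the dual Cauchy identity$^{[14]}$ expands $\prod_{k,c}(1+z_cx_k)$ in the $s_\lambda(x)$ with coefficients $s_{\lambda'}(z)$. Multiply by $B^G$, with $B$ large enough to make all these coefficients at least $1$, and round them up to integers. The rounding changes $Z_G$ by at most a factor $2$. The cases $z_c=0$ and $z_c=\infty$ correspond to factors of the trivial and determinant representations.

Wu's function $Y=e^p$ obeys $Y-1=xY^{1-g}$ and grows as $x^{1/g}$. If it were a polynomial, $1/g$ would be an integer $K\ge2$, and $(Y-1)^K=x^KY^{K-1}$ would hold identically. This fails at any root of $Y$, which completes the proof of (iii).

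We now come to many species, with $g_{ii}>0$ and $g_{ij}\ge0$. Put

$$\gamma_i=\min(g_{ii},1),\qquad m_i=\lceil1/g_{ii}\rceil,\qquad m=\max_im_i,\qquad q=e^{2\pi i/(m+1)}.$$

For each species take the algebra (10) with parameter $\gamma_i$ and $G_i$ levels. On the tensor product define

$$\tilde a^\dagger_{ik}=q^{-(N_1+\dots+N_{i-1})}\,a^\dagger_{ik}.\tag{26}$$

These phases are those of ref. [3]. They give $\tilde a_{ik}\tilde a_{jl}=q\,\tilde a_{jl}\tilde a_{ik}$ for $i<j$.

If $XY=qYX$ with $q$ a primitive $(m+1)$-th root of unity, the $q$-binomial theorem gives $(X+Y)^{m+1}=X^{m+1}+Y^{m+1}$. Apply this repeatedly to $X_i=\sum_k\alpha_{ik}\tilde a_{ik}$, for which $X_i^{m_i+1}=0$. The result is $(\sum_iX_i)^{m+1}=0$.

The mutual statistics, and any excess of $g_{ii}$ over $1$, enter through the cutoffs

$$K_i=G_i-\big\lfloor(g_{ii}-\gamma_i)(N_i-1)\big\rfloor-\Big\lceil\sum_{j\ne i}g_{ij}N_j\Big\rceil.\tag{27}$$

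Let $P$ be the function of the occupation numbers which is $1$ if $n_{ik}=0$ for all $i$ and all $k>K_i$, and $0$ otherwise. The physical space is the range of $P$, and the physical operators are $A_{ik}=P\,\tilde a_{ik}P$. Using (6) with $K_i$ levels and parameter $\gamma_i$, the number of states is

$$\prod_i\binom{D_i+N_i-1}{N_i},\qquad D_i=G_i-\lfloor g_{ii}(N_i-1)\rfloor-\Big\lceil\sum_{j\ne i}g_{ij}N_j\Big\rceil.\tag{28}$$

The two roundings go in opposite directions, so $|D_i-d_i|<1$. This is the counting (1). For $H=\sum_i\epsilon_iN_i$ it is the only input to Wu's thermodynamics with mutual statistics$^{[2]}$.

The $K_i$ are nonincreasing in all the $N_j$, so lowering an occupation number preserves $P=1$. Hence $A_{ik}$ is simply the restriction of $\tilde a_{ik}$, and all relations among the annihilation operators survive. In particular,

$$\Big(\sum_k\alpha_kA_{ik}\Big)^{m_i+1}=0,\qquad\Big(\sum_{i,k}\alpha_{ik}A_{ik}\Big)^{m+1}=0.\tag{29}$$

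The adjoint statement is $P\tilde a^\dagger_{ik}=P\tilde a^\dagger_{ik}P$, which shows that the vacuum remains cyclic.

Let $\Pi_{jl}$ be $P$ evaluated with $n_{jl}$ increased by one, so that $P\tilde a_{jl}^\dagger=\tilde a_{jl}^\dagger\Pi_{jl}$. On the physical space $A_{ik}A^\dagger_{jl}=\tilde a_{ik}\tilde a_{jl}^\dagger\Pi_{jl}$, which we reorder using (10b) and (26). A state with $\Pi_{jl}=1$ still has $P=1$ after a particle $(i,k)$ is removed and a particle $(j,l)$ is added. We therefore obtain the closed rule

$$A_{ik}A^\dagger_{jl}=\Big(\chi_{ij}\,A^\dagger_{jl}A_{ik}+\delta_{ij}\delta_{kl}\,\Theta_{ik}\Big)\Pi_{jl},\qquad
\chi_{ij}=\begin{cases}q^{-1}&i<j,\\ \sigma^{(i)}_{N_i}&i=j,\\ q&i>j.\end{cases}\tag{30}$$

Together with the number operators, this again fixes the Fock representation uniquely, which proves the first part of (iv). For $G_i=1$ and $g_{ij}=\delta_{ij}/m$ the exchange rules of ref. [3] are recovered.

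We illustrate the construction with the two matrices for which ref. [3] left the algebra open.

A) $g_{11}=g_{22}=g_{12}=g_{21}=1/m$.

Here $K_1=G_1-\lceil N_2/m\rceil$, and similarly for $K_2$. Each successive set of $m$ particles of one species closes one level of the other. When $N_1+N_2\equiv1 \pmod m$ we have $D_i=G_i-(N_1+N_2-1)/m$ exactly. Eqs. (29) and (30) hold in all sectors.

B) $g_{11}=g_{22}=1/m$, $\ g_{12}=g_{21}=-1/m$.

Now $K_1=G_1+\lfloor N_2/m\rfloor$, so new levels open. For this, or any matrix with negative off-diagonal entries, we start from infinitely many levels per species and define $P$ and $A_{ik}$ as before. The counting (28) is unchanged.

The first relation in (29) also holds, for finite linear combinations. While particles of species $i$ are added, $K_i$ does not increase and every other $K_j$ changes monotonically. If the initial and final states have $P=1$, so do the intermediate ones, and the intermediate projectors can be dropped.

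The vacuum need no longer be cyclic, but the states it generates have the full entropy. Let $G_i$, $N_i$ and $d_i$ be positive multiples of a large volume $V$, and fix $\varepsilon>0$. Divide both the list of each species and the interval $[1,(1-\varepsilon)d_i]$ into $Q$ equal consecutive parts. Keep the states in which each part of the list has its labels $I$ in the corresponding part of the interval, and create these states in $Q$ rounds.

During the round that completes a fraction $t$ of each list, the labels are at most $t(1-\varepsilon)d_i$, while $D_i=(1-t)G_i+t\,d_i+O(V/Q)$. For large fixed $Q$ the cutoffs are never violated, so all these states are reached. By Stirling's formula, their entropy per volume is that of (1) with $d_i$ replaced by $(1-\varepsilon)d_i$. Letting $\varepsilon\to0$ proves the assertion.

For negative entries we have not established the closed rule (30) or the second relation in (29), so in that case our solution is only partial. For mutual statistics and for $g>1$, the thermodynamics is obtained in Wu's setting of degenerate cells, rather than level by level as in (16). It would be interesting to remove these two restrictions.

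&nbsp;
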